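\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=29mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=3pt}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\bd}{\boldsymbol d}
\newcommand{\ACFA}{\mathrm{ACFA}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\charac}{char}
\DeclareMathOperator{\id}{id}

\title[Two obstructions to generic automorphisms]{Two simple obstructions to generic automorphisms of PAC fields and difference fields}
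\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Beyarslan and Kowalski showed that no model companion exists when an
automorphism is added to certain bounded PAC fields with constants, or to
any completion of $\ACFA$. We give simpler proofs of both theorems.
For PAC fields the obstruction is the single equation $\sigma(x)=bx$.
It has no nonzero solution when $b$ is a positive power of a suitable
element $c$, while the variable of a Hahn series field solves it when $b$
is the class of $(c^{n!})_n$ in an ultrapower. For $\ACFA$ we keep the
ordered product of Beyarslan and Kowalski, but apply it to a formula that
separates two orbits. Neither proof needs periodic points or the
ramification theory of curves.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Fields with one automorphism have a model companion, $\ACFA$ \cite{CH}.
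Fields with two commuting automorphisms have none, by a theorem of
Hrushovski; see \cite[Section~3]{KikyoSurvey} and
\cite[Section~1.11]{Survey}. Chatzidakis and Pillay stated in
\cite[Section~3.11]{CP} that the answer is also negative when an
automorphism is added to $\ACFA$ or to pseudofinite fields. Chatzidakis
later pointed out \cite[Remark~1.12]{Survey} that Hrushovski's argument
does not suffice here, because his equations would have to be solved
inside a model of the given theory. Beyarslan and Kowalski \cite{BK}
overcame this problem for a large class of bounded PAC fields and for all
completions of $\ACFA$. This note gives simpler proofs of their two
theorems.

A field is \emph{PAC} if all absolutely irreducible varieties over it have
rational points, and \emph{bounded} if its absolute Galois group has
finitely many open subgroups of each index. The cyclic group of order
$\ell$ is denoted by $C_\ell$.

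\begin{theorem}[Bounded PAC fields]\label{thm:pac}
Let $\ell$ be a prime, and let $F$ be a perfect bounded PAC field with
$\charac(F)\ne\ell$ which contains all roots of unity of $\ell$-power
order. Assume that $C_\ell$ is a continuous quotient of $\Gal(F)$. Then
$\Th(F,\bd)$ is model-complete for some countable tuple $\bd$ from $F$,
and for every such tuple the theory
\[
S_{\bd}:=\Th(F,\bd)\cup
\{\sigma\text{ is a field automorphism fixing }\bd\}
\]
has no model companion.
\end{theorem}

This contains \cite[Theorem~1.1]{BK}, where $F$ has characteristic zero
and contains all roots of unity. An extension to perfect fields of
positive characteristic is indicated in \cite[Remark~4.11]{BK}. The
second result is \cite[Theorem~1.2]{BK}.

\begin{theorem}[Completions of $\ACFA$]\label{thm:acfa}
For every completion $T$ of $\ACFA$, of any characteristic and with
distinguished automorphism $\sigma$, the theory
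\[
S_T:=T\cup\{\tau\text{ is a field automorphism commuting with }\sigma\}
\]
has no model companion.
\end{theorem}

The proof of Theorem~\ref{thm:pac} rests on a different obstruction from
the one in \cite{BK}. An automorphism fixing $F$ acts trivially on the
finite groups of power classes, so a quotient $\sigma(x)/x$ is always
highly divisible. Conversely, a divisible element $b$ becomes such a
quotient under the substitution $t^r\mapsto b^rt^r$ in Hahn series.
Divisibility is an infinite conjunction, and compactness finishes the
proof. This makes unnecessary the inertia groups, the infinite product,
the auxiliary theory of countably many automorphisms, the PAC completion
built from it, and the periodic elements of
\cite[Lemmas~2.3, 2.4 and 4.5--4.8]{BK}.

For Theorem~\ref{thm:acfa} the gain is smaller, since we still use the
central idea of \cite{BK}, an ordered product along an infinite orbit.
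We change the formula to which it is applied. Ours imitates the familiar
argument for the random graph (compare \cite{Kikyo}): a fixed point cannot
distinguish two elements of the same orbit. The obstruction then takes
three lines. It needs no periodic elements, no auxiliary parameters, and
no case distinction on how $\sigma$ acts on roots of unity. We also write
down the factors of the product as substitutions in Hahn series and check
convergence directly, in place of the ramification theory in
\cite[Section~2]{BK}.

Automorphisms of Hahn fields twisted by a character were used for
pseudofinite fields by Beyarslan and Hrushovski \cite[Theorem~7]{BH}, and
again in \cite[Section~2.1]{BC} and \cite[Lemma~2.1]{BK}. The characters
applied in \cite{BK} take values in roots of unity; the one in our proof
of Theorem~\ref{thm:pac} takes values in nonstandard powers of an element
of infinite order. Two other recent papers treat neighbouring questions.
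In \cite{BK2}, Kikyo's amalgamation criterion \cite[Theorem~3.3]{Kikyo} is
applied to certain unbounded PAC fields. Yanagawa \cite{Yanagawa} removes
the need for a nontrivial action on roots of unity from Hrushovski's
argument in another way, for group actions on arbitrary fields.

Section~\ref{sec:tools} contains what we need about Hahn series, and
Section~\ref{sec:scheme} isolates the ultrapower argument.
Theorem~\ref{thm:pac} is proved in Section~\ref{sec:pac} and
Theorem~\ref{thm:acfa} in Section~\ref{sec:acfa}. No result of \cite{BK}
is assumed.

\medskip
\noindent\textbf{Use of AI.}
The proofs and the text of this note were produced by an AI model.

\section{Common conventions and Hahn series}\label{sec:tools}

For a field extension $K\subseteq E$ we take $K^{\alg}\subseteq E^{\alg}$,
and $\Gal(E)\to\Gal(K)$ always means restriction. When $K$ is perfect,
this map is onto exactly when $E/K$ is regular. ``Almost all'' means all
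but finitely many. We use freely that a partial elementary map of a
structure extends to an automorphism of an elementary extension.

Let $H(K):=K((t^{\Q}))$ be the field of series $\sum_{r\in\Q}a_rt^r$ with
coefficients in $K$ and well-ordered support. Its valuation $v$ sends a
nonzero series to the least element of its support. If $K$ is
algebraically closed, of any characteristic, then so is $H(K)$
\cite[Corollary~4]{Poonen}. For $\rho\in\Aut(K)$ and a homomorphism
$\epsilon:\Q\to K^\times$, the rule
\begin{equation}\label{eq:twist}
\rho_\epsilon\Bigl(\sum_r a_rt^r\Bigr):=\sum_r\rho(a_r)\epsilon(r)t^r
\end{equation}
defines an automorphism of $H(K)$ extending $\rho$. For trivial $\epsilon$
we call it the \emph{coefficientwise} extension of $\rho$.

The next lemma is standard.

\begin{lemma}\label{lem:hahn}
If $K$ is perfect, then $H(K)$ is perfect and $\Gal(H(K))\to\Gal(K)$ is an
isomorphism.
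\end{lemma}

\begin{proof}
The group $\Gal(K)$ acts coefficientwise on the algebraically closed field
$H(K^{\alg})$, with fixed field $H(K)$. Hence $H(K)$ is perfect and
restriction is onto. Let $u\in H(K^{\alg})$ be algebraic over $H(K)$, and
let $K'$ be generated over $K$ by the coefficients of $u$. The orbit of
$u$ is finite and its stabilizer is $\Gal(K')$, so $K'/K$ is finite.
Expanding the coefficients in a basis of $K'/K$ shows that $u\in H(K)K'$.
Thus $H(K)^{\alg}=H(K)K^{\alg}$, and restriction is injective.
\end{proof}

\section{The ultrapower argument}\label{sec:scheme}

Fix a nonprincipal ultrafilter on the positive integers. We write $K^*$
for the corresponding ultrapower of a structure $K$, and $[b_n]$ for the
class of a sequence $(b_n)_n$. Both proofs end with the following
compactness step, which is also the last step in
\cite[Section~1.11]{Survey} and \cite[Section~3]{BK}.

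\begin{lemma}\label{lem:scheme}
Let $S$ be an inductive theory, $K_0\models S$, $\Phi$ an existential
formula, and $(b_n)_{n\ge1}$ a sequence of tuples from $K_0$. Assume that
for every model $K\supseteq K_0$ of $S$:
\begin{enumerate}
\item[\textup{(A)}] $\Phi([b_n])$ holds in some model of $S$ extending
$K^*$;
\item[\textup{(B)}] $K\models\neg\Phi(b_n)$ for all $n$.
\end{enumerate}
Then $S$ has no model companion.
\end{lemma}

\begin{proof}
Since $S$ is inductive, the models of a model companion would be the
existentially closed models of $S$. Embed $K_0$ in such a model $K$. Then
$K^*$ is a model of the companion too, so (A) gives
$K^*\models\Phi([b_n])$. By \L o\'s's theorem this contradicts (B).
\end{proof}

A model-complete theory is inductive, and it stays inductive when an
automorphism is added. So the lemma is available for $S_{\bd}$ and $S_T$.

\section{Bounded PAC fields with an automorphism}\label{sec:pac}

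Fix $F$ and $\ell$ as in Theorem~\ref{thm:pac}. By Kummer theory we can
choose
\[
c\in F^\times\setminus(F^\times)^\ell.
\]
Being perfect and being PAC are elementary properties. Beyond this, we
need three classical facts.
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item A PAC field $K$ is existentially closed in each regular extension
\cite[Proposition~11.3.5]{FJ}. Such an extension therefore embeds over $K$
in an elementary extension of $K$.
\item If perfect PAC fields $L_1,L_2$ contain a perfect field $E$, and
both maps $\Gal(L_i)\to\Gal(E)$ are isomorphisms, then $L_1$ and $L_2$ are
elementarily equivalent over $E$ \cite[Theorem~20.3.3]{FJ}.
\item If $K$ is bounded and $K\preccurlyeq L$, then $\Gal(L)\to\Gal(K)$ is
an isomorphism; in particular $L$ is bounded
\cite[Section~1.4, Fact~3]{BC}. (A complete list of the separable
extensions of a given degree is described by one sentence over $K$.)
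\end{enumerate}

The existence of the constants is known \cite[Section~4.6]{CP} and follows
at once.

\begin{proposition}\label{prop:constants}
If $\bd$ enumerates a countable $M\preccurlyeq F$, then $\Th(F,\bd)$ is
model-complete.
\end{proposition}

\begin{proof}
The field $M$ is bounded, since $\Gal(M)$ is a quotient of $\Gal(F)$. Let
$K\subseteq L$ be models of $\Th(F,\bd)$, that is, elementary extensions
of $M$. By (P3), both $\Gal(K)$ and $\Gal(L)$ restrict isomorphically to
$\Gal(M)$. So $\Gal(L)\to\Gal(K)$ is an isomorphism, and (P2) with $E=K$
gives $K\preccurlyeq L$.
\end{proof}

Our formula is
\[
\Phi_{\mathrm{PAC}}(b):=\exists x\,[\,x\ne0\ \wedge\ \sigma(x)=bx\,].
\]
We begin with the obstruction, which will give (B).

\begin{lemma}\label{lem:pacB}
If $F\preccurlyeq K$, $\sigma\in\Aut(K/F)$ and $m\ge1$, then
$(K,\sigma)\models\neg\Phi_{\mathrm{PAC}}(c^m)$.
\end{lemma}

\begin{proof}
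Write $m=\ell^jm'$ with $\ell\nmid m'$, and put $q=\ell^{j+1}$. Since $F$
is bounded and contains the $q$-th roots of unity, $F^\times/(F^\times)^q$
is finite by Kummer theory. Elementarity then gives
$K^\times=F^\times(K^\times)^q$.

Suppose that $\sigma(x)=c^mx$ with $x\in K^\times$. Write $x=eu^q$ with
$e\in F^\times$ and $u\in K^\times$, and put $w=\sigma(u)/u$. Then
\[
c^m=\sigma(x)/x=w^q,
\]
so $c^{m'}/w^\ell$ is an $\ell^j$-th root of unity. Every such root of
unity is an $\ell$-th power in $F$. Hence $c^{m'}$ is an $\ell$-th power
in $K$, and so is $c$, because $\ell\nmid m'$. This contradicts
$F\preccurlyeq K$.
\end{proof}

The realization, which will give (A), is one substitution in a Hahn field.

\begin{lemma}\label{lem:pacA}
Let $K$ be a perfect bounded PAC field, $\sigma\in\Aut(K)$, and
$\epsilon:\Q\to K^\times$ a homomorphism. Then $\sigma$ extends to an
automorphism $\sigma'$ of some $L'\succcurlyeq K$ such that
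$(L',\sigma')\models\Phi_{\mathrm{PAC}}(\epsilon(1))$.
\end{lemma}

\begin{proof}
Put $H=H(K)$. By Lemma~\ref{lem:hahn}, $H/K$ is regular, so (P1) gives
$K\subseteq H\subseteq L$ with $K\preccurlyeq L$. Both $\Gal(H)$ and
$\Gal(L)$ restrict isomorphically to $\Gal(K)$, by Lemma~\ref{lem:hahn}
and (P3). Hence $\Gal(L)\to\Gal(H)$ is an isomorphism.

Apply (P2) to two embeddings of $H$ in $L$ with the same image: the
inclusion, and the automorphism $\sigma_\epsilon$ from \eqref{eq:twist}.
It says that $\sigma_\epsilon$ is a partial elementary map of $L$. Extend
it to an automorphism $\sigma'$ of some $L'\succcurlyeq L$. Then $\sigma'$
extends $\sigma$, and $\sigma'(t)=\epsilon(1)t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pac}]
Let $\bd$ be any tuple for which $\Th(F,\bd)$ is model-complete; a
countable one exists by Proposition~\ref{prop:constants}. We apply
Lemma~\ref{lem:scheme} to $S_{\bd}$ and $\Phi_{\mathrm{PAC}}$, with
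\[
K_0=(F,\bd,\id),\qquad b_n=c^{n!}.
\]
If $(K,\bd,\sigma)\models S_{\bd}$ extends $K_0$, then $F\preccurlyeq K$
and $\sigma$ fixes $F$ pointwise. So (B) is Lemma~\ref{lem:pacB}.

For each $r\in\Q$, the number $n!\,r$ is an integer for almost all $n$.
Thus
\[
\epsilon(r):=[c^{\,n!\,r}]
\]
defines a homomorphism $\Q\to(K^*)^\times$ with $\epsilon(1)=[b_n]$. The
field $K^*$ is an elementary extension of $F$, so it is perfect, bounded
and PAC. Lemma~\ref{lem:pacA} applied to $K^*$ gives (A).
\end{proof}

\begin{remark}
Suppose that $F$ has characteristic zero and contains all roots of unity,
and let $(K,\bd,\sigma)$ be an existentially closed model of $S_{\bd}$
extending $(F,\bd,\id)$. The two lemmas identify the set defined by our
formula:
\[
\{\sigma(x)/x\mid x\in K^\times\}=\bigcap_{q\ge1}(K^\times)^q.
\]
For the inclusion from left to right, the computation $\sigma(x)/x=w^q$ in
Lemma~\ref{lem:pacB} now works for all $q$. Conversely, if $b$ lies in the
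intersection, its $n!$-th roots in $K$ form an inverse system of nonempty
finite sets. A point of the inverse limit gives $\epsilon$ with
$\epsilon(1)=b$, and Lemma~\ref{lem:pacA} applies.
\end{remark}

\section{ACFA with a commuting automorphism}\label{sec:acfa}

Fix a completion $T$ of $\ACFA$ and a prime $\ell$ different from its
characteristic. Recall from \cite[Section~1]{CH} that $\ACFA$ is
model-complete, that its models are algebraically closed, and that every
difference field embeds in one of them. Moreover, two models of $\ACFA$
are elementarily equivalent over any common algebraically closed
difference subfield \cite[Theorem~1.3]{CH}. As in \cite[Lemma~5.1]{BK},
this reduces the realization problem to one about algebraically closed
fields.

\begin{lemma}\label{lem:embed}
Let $\sigma,\tau$ be commuting automorphisms of an algebraically closed
field $\Omega$, and assume that $(\Omega,\sigma)$ contains a model of $T$.
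Then $(\Omega,\sigma,\tau)$ embeds in a model of $S_T$.
\end{lemma}

\begin{proof}
Embed $(\Omega,\sigma)$ in a model of $\ACFA$, which satisfies $T$ by
model-completeness. The automorphism $\tau$ of $(\Omega,\sigma)$ is partial
elementary there by \cite[Theorem~1.3]{CH}, so it extends to an
automorphism of an elementary extension.
\end{proof}

Our formula says that some $\sigma$-fixed $x$ tells $a$ from $b$:
\[
\Phi_{\ACFA}(a,b):=\exists x\,\exists y\,\exists z\,
\bigl[\,\sigma(x)=x\ \wedge\ y^\ell=x-a\ \wedge\ z^\ell=x-b\ \wedge\
\tau(y)=y\ \wedge\ \tau(z)\ne z\,\bigr].
\]
It cannot hold for two points of one orbit, which will give (B).

\begin{lemma}\label{lem:acfaB}
Let $(K,\sigma,\tau)\models S_T$, where $\tau$ fixes the $\ell$-th roots of
unity. Then $\Phi_{\ACFA}(a,\sigma^n(a))$ fails in $K$ for all $a\in K$ and
$n\ge1$.
\end{lemma}

\begin{proof}
Witnesses would satisfy $z^\ell=x-\sigma^n(a)=\sigma^n(y)^\ell$, so
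$z=\xi\sigma^n(y)$ with $\xi^\ell=1$. Since $\tau$ fixes $\xi$ and $y$ and
commutes with $\sigma$, it would fix $z$.
\end{proof}

To realize the formula we need the following automorphism. Its definition
as an ordered product is taken from \cite[Lemma~2.4 and
Proposition~5.2]{BK}.

\begin{lemma}\label{lem:eta}
Let $k$ be algebraically closed with $\charac(k)\ne\ell$, let $x$ be
transcendental over $k$, and put $\Omega=k(x)^{\alg}$. Let
$\sigma\in\Aut(\Omega)$ satisfy $\sigma(k)=k$ and $\sigma(x)=x$. Assume
that $b\in k$ has infinite $\sigma$-orbit and that $a\in k$ lies outside
this orbit. If $y^\ell=x-a$ and $z^\ell=x-b$, then there is
$\eta\in\Aut(\Omega/k(x))$ such that
\[
\eta\sigma=\sigma\eta,\qquad \eta(y)=y,\qquad \eta(z)\ne z.
\]
\end{lemma}

\begin{proof}
Put $t=x-b$ and identify $\Omega$ with the algebraic closure of $k(t)$ in
$H(k)$. (We make no claim about how $\sigma$ acts on series.) Since
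$k^\times$ is divisible, there is a homomorphism $\epsilon:\Q\to k^\times$
which is trivial on $\Z$ and has $\zeta:=\epsilon(1/\ell)\ne1$. The
automorphism $\id_\epsilon$ from \eqref{eq:twist} fixes $k(t)$ pointwise,
so it restricts to some $g\in\Aut(\Omega/k(x))$. As $z$ is a constant
multiple of $t^{1/\ell}$, we have $g(z)=\zeta z$. As $g$ preserves constant
terms, $v(u)=0$ implies $v(g(u)-u)>0$.

For $i\in\Z$, define
\[
g_i:=\sigma^ig\sigma^{-i}\in\Aut(\Omega/k(x)),\qquad
v_i:=v\circ\sigma^{-i}.
\]
The valuation $v_i$ is trivial on $k$, and $v_i(x-e)=0$ for all
$e\in k\setminus\{\sigma^i(b)\}$. Also, $v_i(u)=0$ implies
$v_i(g_i(u)-u)>0$. Since $g_i(u)$ is a conjugate of $u$ over $k(x)$, we
obtain:
\begin{equation}\label{eq:test}
\text{if $v_i(u)=0$ and $v_i(u'-u)=0$ for all conjugates $u'\ne u$, then
$g_i(u)=u$.}
\end{equation}
The conjugates of $y$ and $z$ are constant multiples of them. So
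\eqref{eq:test} shows that every $g_i$ fixes $y$, and that $g_i$ fixes $z$
for $i\ne0$.

Next, each $w\in\Omega^\times$ has $v_i(w)=0$ for almost all $i$. For
$w\in k(x)$ this follows by factoring, because the points $\sigma^i(b)$
are distinct. In general, $v_i(w)=0$ as soon as all nonzero coefficients
of the minimal polynomial of $w$ over $k(x)$ have value $0$: otherwise the
nonzero terms of the minimal equation would have distinct values, and
could not sum to zero. By \eqref{eq:test}, each element of $\Omega$ is
therefore fixed by almost all $g_i$.

The conjugates of a given $u\in\Omega$ form a finite set, which every
$g_i$ permutes and almost every $g_i$ fixes pointwise. Hence
\[
\eta(u):=g_{-p}\,g_{-p+1}\cdots g_{q-1}\,g_q(u)
\]
is independent of $p$ and $q$ once both are large. The map $\eta$ is a
$k(x)$-embedding of $\Omega$ in itself, and so an automorphism.
Conjugation by $\sigma$ raises every index by one, so
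$\sigma\eta\sigma^{-1}=\eta$. Finally, $\eta(y)=y$ and $\eta(z)=\zeta z$.
\end{proof}

\begin{proposition}\label{prop:acfaA}
Let $(k,\sigma,\tau)\models S_T$ and let $a,b\in k$ be fixed by $\tau$. If
the $\sigma$-orbit of $b$ is infinite and does not contain $a$, then
$\Phi_{\ACFA}(a,b)$ holds in a model of $S_T$ extending $(k,\sigma,\tau)$.
\end{proposition}

\begin{proof}
Extend $\sigma$ and $\tau$ coefficientwise to $H(k)$, and put $x=t^{-1}$.
The extensions commute, fix $x$, and preserve the algebraic closure
$\Omega$ of $k(x)$ in $H(k)$. Let
\[
y=t^{-1/\ell}(1-at)^{1/\ell},\qquad z=t^{-1/\ell}(1-bt)^{1/\ell},
\]
where the second factors are the unique $\ell$-th roots in $1+tk[[t]]$.
Then $y^\ell=x-a$ and $z^\ell=x-b$, and $\tau$ fixes $y$ and $z$ by
uniqueness. Take $\eta$ from Lemma~\ref{lem:eta}. The automorphism
$\eta\tau$ of $\Omega$ agrees with $\tau$ on $k$, commutes with $\sigma$,
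fixes $y$ and moves $z$. Thus
$(\Omega,\sigma,\eta\tau)\models\Phi_{\ACFA}(a,b)$, and we conclude by
Lemma~\ref{lem:embed}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:acfa}]
Choose $(k_0,\sigma)\models T$ containing an element $a$ with infinite
$\sigma$-orbit. (Adjoin indeterminates $x_i$, $i\in\Z$, with
$\sigma(x_i)=x_{i+1}$ to any model of $T$, and embed the result in a model
of $\ACFA$.) We apply Lemma~\ref{lem:scheme} to $S_T$ and $\Phi_{\ACFA}$,
with
\[
K_0=(k_0,\sigma,\id),\qquad b_n=(a,\sigma^n(a)).
\]
In any extension $K\models S_T$ of $K_0$, the roots of unity lie in $k_0$
and are fixed by $\tau$. So (B) is Lemma~\ref{lem:acfaB}.

Put $b=[\sigma^n(a)]\in K^*$. By \L o\'s's theorem, $\tau$ fixes $a$ and
$b$, and $\sigma^i(b)\ne b$ for $i\ne0$. Also $\sigma^i(b)\ne a$ for every
$i\in\Z$, since $\sigma^{i+n}(a)=a$ holds for at most one $n$.
Proposition~\ref{prop:acfaA} applied to $K^*$ gives (A).
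\end{proof}

\begin{remark}
It is natural to try the equation $\tau(x)=bx$ on the pseudofinite fixed
field $E$ of $\sigma$, as in Section~\ref{sec:pac}. However, in some
completions $E$ has only finitely many roots of unity. The index of
$(E^\times)^q$ in $E^\times$ equals the number of $q$-th roots of unity in
$E$, so the chain $(E^\times)^{n!}$ then stabilizes and divisibility is
first-order. This is why Section~\ref{sec:acfa} uses a different formula.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BC}
\"O.~Beyarslan and Z.~Chatzidakis,
\emph{Geometric representation in the theory of pseudo-finite fields},
J. Symb. Log. \textbf{82} (2017), 1132--1139.

\bibitem{BH}
\"O.~Beyarslan and E.~Hrushovski,
\emph{On algebraic closure in pseudofinite fields},
J. Symb. Log. \textbf{77} (2012), 1057--1066.

\bibitem{BK}
\"O.~Beyarslan and P.~Kowalski,
\emph{PAC fields and difference fields with generic automorphisms},
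arXiv:2609.40251 (2026).

\bibitem{BK2}
\"O.~Beyarslan and P.~Kowalski,
\emph{Melnikov residuals and stationary amalgamation in PAC fields},
arXiv:2611.21508 (2026).

\bibitem{Survey}
Z.~Chatzidakis,
\emph{Model theory of fields with operators -- a survey},
in: Logic Without Borders, De Gruyter, 2015.

\bibitem{CH}
Z.~Chatzidakis and E.~Hrushovski,
\emph{Model theory of difference fields},
Trans. Amer. Math. Soc. \textbf{351} (1999), 2997--3071.

\bibitem{CP}
Z.~Chatzidakis and A.~Pillay,
\emph{Generic structures and simple theories},
Ann. Pure Appl. Logic \textbf{95} (1998), 71--92.

\bibitem{FJ}
M.~D.~Fried and M.~Jarden,
\emph{Field Arithmetic}, third edition, Springer, 2008.

\bibitem{Kikyo}
H.~Kikyo,
\emph{Model companions of theories with an automorphism},
J. Symb. Log. \textbf{65} (2000), 1215--1222.

\bibitem{KikyoSurvey}
H.~Kikyo,
\emph{On generic predicates and automorphisms},
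RIMS K\^oky\^uroku \textbf{1390} (2004).

\bibitem{Poonen}
B.~Poonen,
\emph{Maximally complete fields},
Enseign. Math. (2) \textbf{39} (1993), 87--106.

\bibitem{Yanagawa}
M.~Yanagawa,
\emph{Baumslag--Solitar subgroups obstruct model companions for fields
with group actions},
arXiv:2609.01996 (2026).

\end{thebibliography}

\end{document}
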